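\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,amscd}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[General twists of semistable bundles]{Cohomology of general twists of semistable bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semistable rank-$r$ vector bundle $E$ over a curve of genus $g\geq 2$, in any characteristic, and a general vector bundle $G$ of arbitrary rank and degree. We show that one of the two cohomology groups of $E\otimes G$ vanishes as soon as $|\chi(E\otimes G)|\geq 2gr\log_2(16gr)$. The bound does not involve the rank of $G$. For the generic curve we obtain the optimal bound $\frac r2\log_2\frac r4$. We deduce a quantitative form of Faltings' semistability criterion, valid for test bundles of every rank.
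\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p\geq 0$ and fix a smooth projective curve $X$ of genus $g\geq2$. By a theorem of Faltings \cite{F}, a vector bundle $E$ over $X$ is semistable if and only if $E\otimes G$ has no cohomology for some nonzero bundle $G$. This criterion is the tool with which Mehta and Pauly \cite{MP} proved that Frobenius direct images preserve semistability. It leads to a more general question: given an arbitrary semistable bundle $E$ of rank $r$, what is the cohomology of $E\otimes G$ for a general bundle $G$ of rank $l$ and degree $e$? We say that $E\otimes G$ has \emph{natural cohomology} if $H^0$ or $H^1$ vanishes. In that case both dimensions are determined by
\begin{equation}\label{rr}
\chi(E\otimes G)=r\big(l(\mu(E)+1-g)+e\big).
\end{equation}

The cohomology is natural if $E$ is also general, by a theorem of Hirschowitz (see \cite{RT}). For special $E$ it need not be, as Raynaud \cite{R} discovered for $l=1$, and there are such examples for every $l$ (see \cite{H} and the survey \cite{P2}). The known positive results for arbitrary $E$ ask that $l$ be large compared with $r$. For instance, if $\mu(E)=g-1$ and $e=0$, it suffices that $l>\frac{r^2}{4}(g-1)$ by \cite{L}, that $l\geq [r^2/4]$ by \cite{P1}, \cite{PR}, and that $l\geq\max(2,\frac{r-1}{2})$ by the recent preprint \cite{LB}, Corollary 5.4. The parallel results for quivers are in \cite{DM}, \cite{BD}. For arbitrary $l$ the elementary estimate on slopes leaves open about $2l(g-1)$ values of $e$.

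Our main result is that the number of exceptional degrees is logarithmic in $r$, whatever the rank $l$ may be. Throughout the paper we put
$$w=2g\log_2(16gr).$$

\begin{thm}\label{main}
Let $E$ be any semistable rank-$r$ vector bundle over $X$ and let $G$ be a general vector bundle of any given rank and degree. If
$$|\chi(E\otimes G)|\geq rw,$$
then $E\otimes G$ has natural cohomology.
\end{thm}

For the generic curve the genus disappears from the bound. We say that $X$ has \emph{rational nodal reduction} if it is obtained by extension of scalars from the generic fibre of a flat projective curve over a discrete valuation ring, whose geometric special fibre is integral, rational and nodal. This holds for the geometric generic curve of genus $g$ in any characteristic.

\begin{thm}\label{generic}
If $X$ has rational nodal reduction, then the conclusion of Theorem \ref{main} holds as soon as
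$$|\chi(E\otimes G)|>\frac r2\log_2\frac r4 .$$
\end{thm}

This bound cannot be lowered. For $p\neq2$, Raynaud's bundle of rank $2^g$ and line bundles $G$ give equality without natural cohomology (section 7).

\bigskip

As an application we obtain a quantitative version of Faltings' criterion, for bundles which need not be semistable. We denote by $\mu_{max}(E)$ the largest slope of a subbundle of $E$.

\begin{prop}\label{appl}
Let $E$ be any rank-$r$ vector bundle over $X$ and let $l\geq 1$.
\begin{enumerate}
\item If $e_l$ is the largest degree of a rank-$l$ vector bundle $G$ such that $H^0(X,E\otimes G)=0$, then
$$0\leq g-1-\frac{e_l}{l}-\mu_{max}(E)<\frac{w+1}{l}.$$
\item If $G$ is general of rank $l$ and of any given degree, then
$$0\leq h^0(X,E\otimes G)-\max_{E'\subset E}\chi(E'\otimes G)\leq r\lceil w\rceil,$$
where $E'$ runs over all subbundles of $E$, including $0$ and $E$.
\end{enumerate}
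\end{prop}

Thus test bundles of rank $O(\epsilon^{-1}\log r)$ determine $\mu_{max}(E)$ up to $\epsilon$ on a fixed curve. The order $1/l$ of the error is the right one (section 7). Part (2) is an analogue for curves of Crawley-Boevey's asymptotic formula for quiver representations \cite{C}, with an error term independent of $G$.

\bigskip

The main ingredient of the proof is the edge-isoperimetric inequality in $\ZZ^n$. We apply it to the leading exponents of a section, viewed as a polynomial on the Jacobian of a rational nodal curve. This settles the case $l=1$ on such a curve, with a bound independent of the number of nodes (section 2). We can therefore pass to coverings at no cost and treat all ranks $l$ (section 3). Finally we attach to a bundle over an \emph{arbitrary} smooth curve a sheaf over a rational nodal curve which has the same sections after suitable twists (section 4).

Several of the tools are borrowed. Estimating dimensions by leading exponents is the method of Newton--Okounkov theory \cite{KK}. The description of sheaves over nodal curves by linear data on the normalization is that of \cite{Bh}. Replacing a bundle by a quiver representation is in the spirit of \cite{AK}.

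\bigskip

The stack of vector bundles of given rank and degree over $X$ is irreducible. By semicontinuity, an upper bound for $h^0(X,E\otimes G)$ therefore holds for general $G$ once it holds for one $G$, stable or not. We use this without further comment.

\section{Line bundles over rational nodal curves}

Let $C$ be an integral rational curve with $n$ nodes and no other singularities. Let $\nu:\PP^1\ra C$ be its normalization and let $p_i,q_i$ be the two points over the $i$-th node. For a nonzero torsion-free sheaf $S$ over $C$ we define
$$\tau(S)=\max_{0\neq S'\subset S}\frac{\chi(S')}{\rk S'}-1.$$
For a line bundle $L$ we have $\tau(S\otimes L)=\tau(S)+\deg L$. In this section we prove the following.

\begin{prop}\label{line}
Let $S$ be a torsion-free sheaf of rank $R\geq 1$ over $C$. If $\tau(S)<-\frac12\log_2R$, then $H^0(C,S\otimes L)=0$ for some line bundle $L$ of degree $0$.
\end{prop}

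Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\ZZ^n$. The next lemma is classical (see \cite{Ha} for the cube). We recall its proof.

\begin{lem}\label{iso}
If $A\subset\ZZ^n$ has $\rho\geq1$ elements, then
$$\sum_{i=1}^n|A\cap(A+\epsilon_i)|\leq\frac\rho2\log_2\rho.$$
\end{lem}

\begin{proof}
The sum counts the edges of the grid with both ends in $A$. We use induction on $\rho$, the case $\rho=1$ being clear. If $\rho\geq2$, some hyperplane $x_i=c+\frac12$, with $c\in\ZZ$, cuts $A$ into two nonempty parts, of cardinalities $a\leq b$. Each point lies on at most one edge crossing this hyperplane, so there are at most $a$ such edges. It remains to check that
$$a\log_2a+b\log_2b+2a\leq\rho\log_2\rho.$$
With $x=a/\rho$ this reads $2x\leq-x\log_2x-(1-x)\log_2(1-x)$. This holds on $[0,\frac12]$, because the right side is concave and equality holds at both ends.
\end{proof}

\begin{proof}[Proof of Proposition \ref{line}]
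Let $V$ be the vector bundle $\nu^*S/\mathrm{torsion}$, so that $S\subset\nu_*V$. The maximal ideal of a node is also an ideal of $\nu_*\cO_{\PP^1}$, hence it kills $\nu_*V/S$. So there are subspaces $N_i\subset V_{p_i}\oplus V_{q_i}$ of the sums of the fibres, such that $S$ consists of the local sections $v$ of $\nu_*V$ with $(v(p_i),v(q_i))\in N_i$.

For $t\in(k^*)^n$ let $L_t$ be the degree $0$ line bundle of functions $f$ with $f(p_i)=t_if(q_i)$. Then $H^0(C,S\otimes L_t)$ is the space of $v\in H^0(\PP^1,V)$ satisfying
\begin{equation}\label{glue}
(v(p_i),t_iv(q_i))\in N_i\qquad\text{for } i=1,\dots,n.
\end{equation}
Suppose that this linear system has a nonzero solution for every $t$. Then it has one over $k(t_1,\dots,t_n)$. After clearing denominators we obtain a solution
$$0\neq v\in H^0(\PP^1,V)\otimes_kP,\qquad P=k[t_1,\dots,t_n].$$
We view $v$ as a map $V^*\ra P\otimes_k\cO_{\PP^1}$. Its image $U$ is a vector bundle, of some rank $\rho$ with $1\leq\rho\leq R$. The dual $V'=U^*$ is a subbundle of $V$, and $v\in H^0(\PP^1,V')\otimes P$. Let $c_i$ be the codimension of $N_i'=N_i\cap(V'_{p_i}\oplus V'_{q_i})$ in $V'_{p_i}\oplus V'_{q_i}$. The subsheaf $S'=S\cap\nu_*V'$ has rank $\rho$ and satisfies
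\begin{equation}\label{chiS}
\chi(S')=\rho-\deg U-\sum_{i=1}^nc_i.
\end{equation}

For $x\in\PP^1$ we denote by $U(x)\subset P$ the image of the fibre $U_x$. Consider the $k$-linear map $U_{p_i}\oplus U_{q_i}\ra P$ given by $(u,u')\mapsto u+t_iu'$. By \eqref{glue} it vanishes on the annihilator of $N'_i$, which has dimension $c_i$. Hence
\begin{equation}\label{upper}
\dim_k\big(U(p_i)+t_iU(q_i)\big)\leq2\rho-c_i.
\end{equation}

\bigskip

We now bound the same dimension from below. We order the exponents $\alpha$ of the monomials $t^\alpha$ lexicographically. Let $U_\alpha\subset U$ be the subsheaf of sections involving only exponents $\leq\alpha$, and let $I_\alpha\subset\cO_{\PP^1}$ be the image of $U_\alpha$ under the map taking the coefficient of $t^\alpha$. Only finitely many monomials occur in $v$, so the $I_\alpha$ are the graded pieces of a finite filtration of $U$. Therefore the set
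$$A=\{\alpha\ |\ I_\alpha\neq0\}\subset\ZZ^n$$
has $\rho$ elements. Writing $I_\alpha=\cO_{\PP^1}(-D_\alpha)$ for $\alpha\in A$, we have $\sum\deg D_\alpha=-\deg U$. Let $\delta(x)$ be the number of $\alpha\in A$ such that $x$ lies in the support of $D_\alpha$. Since the $2n$ points $p_i,q_i$ are distinct,
\begin{equation}\label{zeros}
\sum_{i=1}^n\big(\delta(p_i)+\delta(q_i)\big)\leq-\deg U.
\end{equation}

If $x$ is not in the support of $D_\alpha$, then $U(x)$ contains a polynomial with leading exponent $\alpha$. Multiplication by $t_i$ adds $\epsilon_i$ to the leading exponent. So all elements of $A\cup(A+\epsilon_i)$, with at most $\delta(p_i)+\delta(q_i)$ exceptions, are leading exponents of elements of $U(p_i)+t_iU(q_i)$. Polynomials with distinct leading exponents are linearly independent, hence
$$\dim_k\big(U(p_i)+t_iU(q_i)\big)\geq2\rho-|A\cap(A+\epsilon_i)|-\delta(p_i)-\delta(q_i).$$
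We compare this with \eqref{upper} and sum over $i$. By \eqref{zeros} and Lemma \ref{iso} we obtain
$$\sum_{i=1}^nc_i\leq\frac\rho2\log_2\rho-\deg U.$$
Now \eqref{chiS} gives $\chi(S')\geq\rho-\frac\rho2\log_2\rho$. Thus $\tau(S)\geq-\frac12\log_2\rho\geq-\frac12\log_2R$, contrary to the assumption.
\end{proof}

\section{Reduction to the case of line bundles}

We keep the notation of section 2. The bound in Proposition \ref{line} does not depend on $n$, and we now apply it to coverings of $C$. The degree of a vector bundle $G$ over $C$ is that of $\nu^*G$, and we have
$$\chi(S\otimes G)=\rk G\cdot\chi(S)+\rk S\cdot\deg G.$$

\begin{lem}\label{cover}
For any integer $b\geq1$ there exist an integral rational nodal curve $Z$ and a finite flat morphism $\pi:Z\ra C$ of degree $b$, \'etale over the nodes of $C$, such that
$$\tau(\pi^*S)=b\,\tau(S)$$
for every nonzero torsion-free sheaf $S$ over $C$.
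\end{lem}

\begin{proof}
Such morphisms can be composed, so we may assume that $b$ is prime. We choose a coordinate $z$ such that no $p_i$ or $q_i$ equals $0$ or $\infty$. Let $f:\PP^1\ra\PP^1$ be the map $z\mapsto z^b$ if $b\neq p$, and $z\mapsto z^p-z$ if $b=p$. It is Galois, with a cyclic group $\Gamma$ of order $b$, and it is \'etale over the $p_i$ and $q_i$. We choose points $\tilde p_i,\tilde q_i$ over $p_i,q_i$, and we obtain $Z$ by gluing $\gamma\tilde p_i$ to $\gamma\tilde q_i$ for all $i$ and all $\gamma\in\Gamma$. Then $f$ induces a morphism $\pi:Z\ra C$, which is a $\Gamma$-torsor near the nodes and agrees with $f$ elsewhere. The diagram
\begin{equation}\label{diag}
\begin{CD}
\PP^1 @>>> Z\\
@VfVV @VV\pi V\\
\PP^1 @>\nu>> C
\end{CD}
\end{equation}
is Cartesian, and $\pi^*$ is exact and preserves torsion-free sheaves. Since $\deg\pi_*\cO_Z=\deg f_*\cO_{\PP^1}=1-b$, the projection formula gives
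$$\chi(\pi^*S')-\rk S'=b\big(\chi(S')-\rk S'\big)$$
for any subsheaf $S'\subset S$. Hence $\tau(\pi^*S)\geq b\,\tau(S)$.

Conversely, let $T$ be the first term of the Harder--Narasimhan filtration of $\pi^*S$. It is saturated and $\Gamma$-invariant. By Galois descent its generic fibre comes from the generic fibre of a saturated subsheaf $S'\subset S$. Since $\pi^*(S/S')$ is torsion-free, $\pi^*S'$ is saturated, and so $T=\pi^*S'$. This gives the opposite inequality.
\end{proof}

\begin{prop}\label{nodal}
Let $S$ be a torsion-free sheaf of rank $R\geq1$ over $C$, and let $b\geq1$ and $d$ be integers with
$$b\,\tau(S)+d<-\tfrac12\log_2R.$$
Then there exists a vector bundle $G_0$ over $C$, of rank $b$ and degree $d+1-b$, such that $H^0(C,S\otimes G_0)=0$ and $h^0(\PP^1,\nu^*G_0)=\max(d+1,0)$.
\end{prop}

\begin{proof}
Let $\pi:Z\ra C$ be as in Lemma \ref{cover}. We apply Proposition \ref{line} to the twist of $\pi^*S$ by a line bundle of degree $d$. This gives a line bundle $L$ of degree $d$ over $Z$ with $H^0(Z,\pi^*S\otimes L)=0$. Put $G_0=\pi_*L$. The vanishing follows from the projection formula. Since $\pi$ is \'etale over the nodes, the square \eqref{diag} formed with the normalizations is Cartesian, so $\nu^*G_0\cong f_*\cO_{\PP^1}(d)$. This gives the other assertions.
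\end{proof}

\section{Proof of Theorem \ref{main}}

By Serre duality we may assume that $\chi(E\otimes G)\leq-rw$. In view of \eqref{rr}, the theorem then follows from the next statement, in which $E$ need not be semistable.

\begin{prop}\label{vanish}
Let $E$ be a rank-$r$ vector bundle over $X$, and let $l\geq1$ and $e$ be integers with
$$l(\mu_{max}(E)+1-g)+e\leq-w.$$
Then $H^0(X,E\otimes G)=0$ for some vector bundle $G$ of rank $l$ and degree $e$.
\end{prop}

We may twist $E$ by a line bundle and $G$ by its inverse. So we assume that
$$\lambda:=\mu_{max}(E)+1-g\quad\text{satisfies}\quad3g\leq\lambda<3g+1.$$
Put $m=\lfloor2\lambda\rfloor$ and choose distinct points $y_1,\dots,y_m\in X$. We write $H=H^0(X,E)$ and denote by $\ev_j:H\ra E_{y_j}$ the evaluation maps.

\begin{lem}\label{star}
For every subspace $H'\subset H$ we have
$$\sum_{j=1}^m\dim\ev_j(H')\geq\frac m\lambda\dim H'.$$
In particular $\dim H\leq\lambda r\leq4gr$.
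\end{lem}

\begin{proof}
A semistable bundle $M$ of slope $\mu$ satisfies
$$h^0(X,M)\leq\rk M\cdot\max(g,\mu+1-g).$$
Indeed $h^1(X,M)=0$ if $\mu>2g-2$, and otherwise $M$ is contained in a twist $M(D)$ with slope in the interval $(2g-2,2g-1]$. We claim that on the interval $0\leq\mu\leq\lambda+g-1$ the convex function $\max(g,\mu+1-g)$ is bounded above by the affine function
$$\phi(\mu)=\lambda-\frac\lambda m(\lambda+g-1-\mu).$$
Both take the value $\lambda$ at the right end. At the left end we need $m(\lambda-g)\geq\lambda(\lambda+g-1)$. This holds because $m>2\lambda-1$ and
$$(2\lambda-1)(\lambda-g)-\lambda(\lambda+g-1)=\lambda^2-3g\lambda+g>0.$$

Let now $H'\neq0$, let $E'\subset E$ be the subsheaf generated by $H'$, and let $s$ be its rank. The Harder--Narasimhan slopes of $E'$ lie in the above interval, so
$$\dim H'\leq h^0(X,E')\leq s\,\phi(\mu(E')).$$
Let $c$ be the colength of $E'$ in its saturation in $E$. Then $\deg E'+c\leq s(\lambda+g-1)$, which gives $s\,\phi(\mu(E'))\leq\frac\lambda m(ms-c)$. On the other hand $s-\dim\ev_j(H')$ is at most the colength of $E'$ at $y_j$. Hence $ms-c\leq\sum_j\dim\ev_j(H')$, and the inequality follows. For the last assertion take $H'=H$.
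\end{proof}

If $H=0$, any subsheaf of $\cO_X^{\oplus l}$ of rank $l$ and degree $e$ proves Proposition \ref{vanish} (note that $e<0$). So we assume that $R:=\dim H\geq1$.

Let $C$ be an integral rational curve with $m$ nodes $n_1,\dots,n_m$. We use the notation of section 2. Over $C$ we introduce the torsion-free sheaf of rank $R$
$$S=\ker\Big(H\otimes\nu_*\cO_{\PP^1}\lra\bigoplus_{j=1}^mE_{y_j}\Big),\qquad v\longmapsto\big(\ev_j(v(p_j)-v(q_j))\big)_j,$$
where the vector space $E_{y_j}$ is viewed as a skyscraper sheaf at $n_j$.

\begin{lem}\label{tau}
We have $\tau(S)\leq-m/\lambda$.
\end{lem}

\begin{proof}
A saturated subsheaf of $S$ of rank $\rho$ is of the form $S'=S\cap\nu_*V'$, for a rank-$\rho$ subbundle $V'\subset H\otimes\cO_{\PP^1}$. We have
$$\chi(S')-\rho=\deg V'-\sum_{j=1}^m\dim\ev_j(V'_{p_j}+V'_{q_j}).$$
Write $V'=\bigoplus\cO_{\PP^1}(-a_i)$, where all $a_i\geq0$. Let $V''$ be the sum of the terms with $a_i\leq1$, and let $u$ be its rank. Then $\deg V'\leq-2(\rho-u)$.

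Each summand of $V''$ is given by an $H$-valued binary form of degree $0$ or $1$. Let $H'\subset H$ be the span of the coefficients of these forms. Since $V''\subset H'\otimes\cO_{\PP^1}$, we have $\dim H'\geq u$. The values of such a form at two distinct points span the same space as its coefficients, so $H'\subset V'_{p_j}+V'_{q_j}$ for every $j$. Using Lemma \ref{star} and $m\leq2\lambda$, we conclude that
$$\chi(S')-\rho\leq-2(\rho-u)-\frac m\lambda u\leq-\frac m\lambda\rho.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
Put $b=\lfloor-e/m\rfloor$. We have $-e\geq l\lambda+w$ by assumption, and also $m\leq2\lambda$ and $\lambda\leq4g$. Hence
$$\frac{bm}{\lambda}>\frac{-e-m}{\lambda}\geq l-2+\frac{w}{4g}=l-1+\tfrac12\log_2(4gr)\geq l-1+\tfrac12\log_2R.$$
In particular $b\geq1$. By Lemma \ref{tau} we may apply Proposition \ref{nodal} with $d=l-1$. We obtain a rank-$b$ bundle $G_0$ over $C$ such that $H^0(C,S\otimes G_0)=0$ and such that $W=H^0(\PP^1,\nu^*G_0)$ has dimension $l$.

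Let $W_j$ be the fibre of $G_0$ at $n_j$, and let $\beta_j:W\ra W_j$ be the map $\sigma\mapsto\sigma(p_j)-\sigma(q_j)$. We use these linear maps to define a bundle over $X$, namely
$$G_1=\ker\Big(W\otimes\cO_X\stackrel{(\beta_j)}{\lra}\bigoplus_{j=1}^mW_j\Big),$$
where $W_j$ is now viewed as a skyscraper sheaf at $y_j$. It has rank $l$ and degree $\geq-mb\geq e$. We tensor the definition of $G_1$ with $E$ and that of $S$ with $G_0$, and take global sections. Both times we find the kernel of the map
$$(\ev_j\otimes\beta_j)_j:H\otimes W\lra\bigoplus_{j=1}^mE_{y_j}\otimes W_j.$$
Therefore
$$H^0(X,E\otimes G_1)\cong H^0(C,S\otimes G_0)=0,$$
and any subsheaf $G\subset G_1$ of rank $l$ and degree $e$ has the required property.
\end{proof}

\section{Proof of Theorem \ref{generic}}

By Serre duality we may assume that $\chi(E\otimes G)\leq0$. The hypothesis then reads
\begin{equation}\label{hyp}
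\frac{\chi(E\otimes G)}{r}-1<-\tfrac12\log_2r.
\end{equation}
It is inherited by the Jordan--H\"older factors of $E$, so we may assume that $E$ is stable.

Fix the ranks and degrees of $E$ and $G$. The stable bundles $E$ such that $H^0(X,E\otimes G)\neq0$ for all $G$ form a closed subset of the moduli space, and the formation of this subset commutes with extension of the algebraically closed base field. So the assertion is insensitive to such extensions. We may therefore assume that $X$ is the geometric generic fibre of $\cX\ra\Spec\Lambda$, where $\Lambda$ is a complete discrete valuation ring with algebraically closed residue field and the special fibre $C$ is integral, rational and nodal.

We now use semistable reduction (\cite{Lt}; see \cite{La} for the relative setting, including mixed characteristic). After a finite extension of $\Lambda$, the bundle $E$ extends to a $\Lambda$-flat coherent sheaf over $\cX$ whose restriction $S$ to $C$ is torsion-free and semistable. Thus $\tau(S)=\chi(E)/r-1$. With $d=e+l-1$ we have
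$$l\,\tau(S)+d=\frac{\chi(E\otimes G)}{r}-1.$$
By \eqref{hyp} and Proposition \ref{nodal} there exists a vector bundle $G_0$ over $C$, of rank $l$ and degree $e$, with $H^0(C,S\otimes G_0)=0$. Vector bundles over a curve are unobstructed, so by Grothendieck's existence theorem $G_0$ lifts to $\cX$. By semicontinuity the geometric generic fibre $G$ of this lift satisfies $H^0(X,E\otimes G)=0$, and we are done.

\bigskip

{\bf Remark.} For $r\leq3$ the hypothesis of Theorem \ref{generic} always holds, and for $r=4$ it only excludes $\chi(E\otimes G)=0$.

\section{Proof of Proposition \ref{appl}}

(1) Let $E'\subset E$ be a subbundle of slope $\mu_{max}(E)$. If $H^0(X,E\otimes G)=0$, then $\chi(E'\otimes G)\leq0$. This is the first inequality. By Proposition \ref{vanish} we have
$$e_l\geq\lfloor l(g-1-\mu_{max}(E))-w\rfloor,$$
which gives the second.

\bigskip

(2) The lower bound holds because $h^0(X,E\otimes G)\geq h^0(X,E'\otimes G)$. For the upper bound, let $E_i$ be the graded pieces of the Harder--Narasimhan filtration of $E$, and let $r_i$ be their ranks. Note that $w$ increases with $r$.

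Suppose that $\chi(E_i\otimes G)\leq0$. By Proposition \ref{vanish} there exists a rank-$l$ bundle $G'$ of degree $\deg G-\lceil w\rceil$ with $H^0(X,E_i\otimes G')=0$. If $G''$ is a bundle containing $G'$ with colength $\lceil w\rceil$, then $h^0(X,E_i\otimes G'')\leq r_i\lceil w\rceil$. The same bound therefore holds for general $G$. If $\chi(E_i\otimes G)\geq0$, Serre duality gives this bound for $h^1$. Summing over $i$ we obtain
$$h^0(X,E\otimes G)\leq\sum_i\max\big(\chi(E_i\otimes G),0\big)+r\lceil w\rceil.$$
The sum on the right equals $\chi(E'\otimes G)$ for one of the terms $E'$ of the filtration. This completes the proof.

\section{What happens in the remaining degrees?}

We first show that exceptional degrees do occur, on every curve and for every $l$. The examples are a consequence of two known results.

For any integer $n\geq2$ invertible in $k$, Raynaud \cite{R} constructs a semistable bundle $R_n$ of rank $n^g$ and slope $g/n$, such that $H^0(X,R_n\otimes L)\neq0$ for every line bundle $L$ of degree $0$. By \cite{MS}, every bundle of rank $l$ and degree $e$ has a line subbundle of degree $\geq(e-g(l-1))/l$.

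\begin{prop}
Let $r=n^g$. Every vector bundle $G$ of rank $l$ and degree $(l-1)(g-1)$ satisfies
$$H^0(X,R_n\otimes G)\neq0\qquad\text{and}\qquad\chi(R_n\otimes G)=-r\Big(g-1-\frac{lg}{n}\Big).$$
\end{prop}

\begin{proof}
The bundle $G$ has a line subbundle of degree $\geq-(l-1)/l>-1$. Hence it contains a line bundle $L$ of degree $0$, and $H^0(X,R_n\otimes L)\subset H^0(X,R_n\otimes G)$. The Euler characteristic is given by \eqref{rr}.
\end{proof}

For $n=2$ and $l=1$ we find $\chi=-\frac r2\log_2\frac r4$, so Theorem \ref{generic} is sharp. For any $l$ and large $n$, the ratio $|\chi|/r$ approaches $g-1$. So the error in Proposition \ref{appl}(1) can be close to $(g-1)/l$ or larger, for every $l$.

\bigskip

Our method says nothing about the degrees inside the window, apart from the bound in Proposition \ref{appl}(2). In particular it does not improve the known bounds on the rank $l$ needed for exact vanishing when $\chi(E\otimes G)=0$.

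\bigskip

{\bf Questions.} Does the bound of Theorem \ref{generic} hold for every smooth curve? In the example showing its sharpness the genus grows with $r$. For a fixed curve, what is the true growth in $r$ of the number of exceptional degrees?

\end{document}
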